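\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Slow variation and the Nevai condition]{Slow variation and the Nevai condition for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuer, Last and Simon conjectured that the Nevai condition holds almost everywhere with respect to the measure of orthogonality. We show that this is false: the condition can fail at every point, even for a regular measure on $[-2,2]$. We also prove the conjecture for Jacobi matrices whose coefficients vary slowly with step $q$, under a summability condition which we show to be optimal.
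\end{abstract}

\maketitle

\section{Introduction}

We consider half-line Jacobi matrices $J$, acting on $\ell^2(\mathbb N)$ by
\[
(Jf)_n=a_nf_{n+1}+b_nf_n+a_{n-1}f_{n-1},\qquad f_0=0,
\]
with coefficients $a_n>0$, $b_n\in\mathbb R$ such that
\begin{equation}\label{1.1}
\sup_n\,(a_n+a_n^{-1}+|b_n|)<\infty .
\end{equation}
We call $(a_n,b_n)$ the coefficients at the site $n$. Let $\mu$ be the spectral measure of $\delta_1$, and let $u_n(x)$ be the solution of $Ju=xu$ with $u_0=0$, $u_1=1$. Thus $u_n$ is the orthonormal polynomial of degree $n-1$ for $\mu$, and
\[
K_n(x,y)=\sum_{k=1}^n u_k(x)u_k(y)
\]
is the Christoffel--Darboux kernel. The \emph{Nevai condition} holds at $x$ if the probability measures $K_n(x,y)^2\,d\mu(y)/K_n(x,x)$ converge weakly to the point mass at $x$. By the Christoffel--Darboux formula,
\[
\int (y-x)^2K_n(x,y)^2\,d\mu(y)=a_n^2\bigl(u_n(x)^2+u_{n+1}(x)^2\bigr).
\]
Hence, as observed in \cite{BLS}, under \eqref{1.1} the Nevai condition at $x$ is equivalent to
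\begin{equation}\label{1.2}
r_n(x):=\frac{u_n(x)^2}{\sum_{k=1}^n u_k(x)^2}\longrightarrow0 .
\end{equation}
It holds at every atom of $\mu$ and fails at every point outside $\supp\mu$.

The condition goes back to Nevai's work on Christoffel functions \cite{Nevai}. When $a_n\to1$ and $b_n\to0$, it holds uniformly on $[-2,2]$ by a theorem of Nevai--Totik--Zhang \cite{NTZ}. This was extended to asymptotically periodic coefficients \cite{LN,Zhang}, and then by Breuer--Last--Simon \cite{BLS} to coefficients which approach the isospectral torus of a finite gap set. Breuer--Duits \cite{BD} related the condition to a local law of large numbers for orthogonal polynomial ensembles.

In the other direction, \cite{BLS} contains a regular measure on $[-2,2]$ for which the condition fails Lebesgue-a.e.\ on an interval. This gives no information about the $\mu$-measure of the set where it fails, and the following conjecture was made there.

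\begin{conj}[\cite{BLS}]\label{C1.1}
The Nevai condition holds for $\mu$-a.e.\ $x$.
\end{conj}

The conjecture is plausible because $r_n\to0$ in $\mu$-measure for every $J$. Indeed, $\int u_n^2\,d\mu=1$, and $K_n(x,x)\to\infty$ away from the atoms. Nevertheless, we will show that it is false. As far as we know, no counterexample was previously available.

We will also determine how slowly the coefficients have to vary for the conjecture to become true. For $q\in\mathbb N$, let
\[
v_n=|a_{n+q}-a_n|+|b_{n+q}-b_n| .
\]
The a.c.\ spectrum under the assumption $\sum v_n^2<\infty$ was studied by Denisov \cite{Denisov}, Kaluzhny--Shamis \cite{KS} and Last--Lukic \cite{LL}. For the Nevai condition, much less is needed.

\begin{thm}\label{T1.2}
Assume \eqref{1.1}, and assume that for some $q\in\mathbb N$,
\begin{equation}\label{1.3}
\sum_{n=1}^\infty e^{-c/v_n}<\infty\quad\text{for every }c>0,
\end{equation}
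where terms with $v_n=0$ are omitted. Then the Nevai condition holds for $\mu$-a.e.\ $x$.
\end{thm}

\begin{cor}\label{C1.3}
Conjecture~\ref{C1.1} is true if \eqref{1.1} holds and, for some $q$, either $\sum v_n^p<\infty$ for some $p<\infty$, or $v_n=o(1/\log n)$.
\end{cor}

Unlike the earlier results, these allow the right limits of $J$ to have different spectra. They therefore cover intervals of purely singular spectrum, such as those of $a_n=1$, $b_n=\lambda\cos(n^\gamma)$ with $0<\gamma<1$.

The next theorem disproves Conjecture~\ref{C1.1} and shows that \eqref{1.3} is optimal.

\begin{thm}\label{T1.4}
Let $q\in\mathbb N$. Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, vanish only at $0$, and obey
\begin{equation}\label{1.4}
\liminf_{t\downarrow0}\,t\log\Phi(t)<0 .
\end{equation}
Then there is a Jacobi matrix with $a_n\equiv1$, $|b_n|\le3$ and $\sum_n\Phi(v_n)<\infty$ for which the Nevai condition fails for $\mu$-a.e.\ $x$.
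\end{thm}

If \eqref{1.4} does not hold, then $t\log\Phi(t)\to0$, and $\sum\Phi(v_n)<\infty$ implies \eqref{1.3}. Thus the assumption $\sum\Phi(v_n)<\infty$ implies the conclusion of Conjecture~\ref{C1.1} \emph{if and only if} $t\log\Phi(t)\to0$ as $t\downarrow0$.

Without slow variation, the Nevai condition can fail everywhere. This can happen for perturbations of the free Jacobi matrix which are both small and sparse, and it is the generic behavior of discrete Schr\"odinger operators.

\begin{thm}\label{T1.5}
For every $\epsilon\in(0,\frac12)$ there is a Jacobi matrix such that
\begin{enumerate}[{\rm (i)}]
\item $|a_n-1|\le\epsilon$ and $|b_n|\le\epsilon$ for all $n$;
\item $(a_n,b_n)=(1,0)$ outside a set of density zero;
\item $\supp\mu=[-2,2]$;
\item the Nevai condition fails at every $x\in\mathbb R$.
\end{enumerate}
\end{thm}

By (i)--(iii), $(a_1\cdots a_n)^{1/n}$ tends to $1$, the capacity of $\supp\mu$. So this measure is regular in the sense of Stahl--Totik \cite{ST}.

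\begin{thm}\label{T1.6}
Let $\lambda>0$ and $a_n\equiv1$, and give $[-\lambda,\lambda]^{\mathbb N}$ the product topology. For all $b$ in a dense $G_\delta$ subset of this space, the Nevai condition fails at every $x\in\mathbb R$.
\end{thm}

Our starting point is the method of \cite{LL}, whose constructive part comes from Last \cite{Last}. One views $J$ locally as a periodic matrix and sweeps the gaps of that matrix across the spectrum. While a gap is held over $x$, the solution $u(x)$ normally grows exponentially. This is enough to destroy a.c.\ spectrum, where sets of Lebesgue measure zero can be ignored.

For our problem it is not enough, because $\mu$ concentrates on exactly those energies in the gap where $u(x)$ decays. We remove these energies one at a time, by putting each in resonance with a distant well. Resonances with distant states are familiar from the work of Gordon \cite{Gordon} and del Rio--Makarov--Simon \cite{DMS} on the instability of point spectrum. Here they are tuned to split an eigenvalue in a prescribed ratio. The Baire category argument for Theorem~\ref{T1.6} is in the style of Simon \cite{Simon}.

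Section~\ref{S2} contains the proof of Theorem~\ref{T1.2}, and Section~\ref{S3} the resonance lemmas. These are applied to Theorem~\ref{T1.4} in Section~\ref{S4}, and to Theorems~\ref{T1.5} and~\ref{T1.6} in Section~\ref{S5}.

\section{Periodic approximants and proof of Theorem~\ref{T1.2}}\label{S2}

We use the transfer matrices
\[
A(a,b;x)=\begin{pmatrix}(x-b)/a&-1/a\\ a&0\end{pmatrix}.
\]
For a solution $f$, the matrix $A(a_n,b_n;x)$ maps $(f_n,a_{n-1}f_{n-1})$ to $(f_{n+1},a_nf_n)$. The spectrum of a two-sided periodic Jacobi matrix is the set where the transfer matrix over a period has trace in $[-2,2]$; see \cite[Chapter 5]{Rice}.

We also use the Combes--Thomas estimate \cite{CT}: if $Q$ is a two-sided Jacobi matrix and $\dist(x,\sigma(Q))\ge\eta>0$, then
\begin{equation}\label{2.1}
|\langle\delta_j,(Q-x)^{-1}\delta_k\rangle|\le Ce^{-\gamma|j-k|},
\end{equation}
where $C,\gamma>0$ depend only on $\eta$ and on a bound for the off-diagonal coefficients.

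In the rest of this section we assume \eqref{1.1} and \eqref{1.3}. In particular, $v_n\to0$. Let $P_n$ be the two-sided $q$-periodic matrix which agrees with $J$ at the sites $n,\dots,n+q-1$, and let
\[
d_n(x)=\dist(x,\sigma(P_n)).
\]
The first lemma is a version of the right limit argument of \cite{BLS}.

\begin{lemma}\label{L2.1}
If $n_j\to\infty$ and $d_{n_j}(x)\to0$, then $r_{n_j}(x)\to0$.
\end{lemma}

\begin{proof}
Suppose that $r_{n_j}(x)\ge c>0$ along a subsequence. Passing to a further subsequence, the translates of $P_{n_j}$ by $-n_j$ converge in norm to a $q$-periodic matrix $P$, and $x\in\sigma(P)$. Since $v_n\to0$, the corresponding translates of $J$ converge to $P$ entrywise.

The sequences $k\mapsto u_{n_j+k}(x)/u_{n_j}(x)$, restricted to $k\le0$, have squared $\ell^2$ norm at most $1/c$. A pointwise limit point $f$ is square summable, has $f_0=1$, and solves $Pf=xf$ at the negative sites. But the transfer matrix of $P$ over a period has its eigenvalues on the unit circle, so no nonzero solution tends to $0$ at $-\infty$. This is a contradiction.
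\end{proof}

\begin{lemma}\label{L2.2}
For every $\eta>0$,
\[
\sum_{n=1}^\infty\int_{\{d_n\ge\eta\}}u_n(x)^2\,d\mu(x)<\infty .
\]
\end{lemma}

\begin{proof}
Let $n\ge2$, and denote the coefficients of $P_n$ by $(\tilde a_k,\tilde b_k)$. Let $R=R_n$ be the largest integer in $[0,n-2]$ such that
\begin{equation}\label{2.2}
|a_k-\tilde a_k|+|b_k-\tilde b_k|\le\eta/4
\end{equation}
whenever $|k-n|\le R$. Let $Q$ have the coefficients of $J$ at these sites and those of $P_n$ elsewhere. Then $\|Q-P_n\|\le3\eta/4$.

Suppose that $R\ge1$, $x\in\supp\mu$ and $d_n(x)\ge\eta$, so that $\dist(x,\sigma(Q))\ge\eta/4$. Let $f_k=u_k(x)$ for $|k-n|\le R$ and $f_k=0$ otherwise. Then $(Q-x)f$ vanishes unless $|k-n|\in\{R,R+1\}$, and \eqref{2.1} gives
\[
u_n(x)^2\le Ce^{-\gamma R}\sum_{|k-n|\in\{R-1,R\}}u_k(x)^2 .
\]
Since $\int u_k^2\,d\mu=1$ for every $k$, it follows that
\begin{equation}\label{2.3}
\int_{\{d_n\ge\eta\}}u_n^2\,d\mu\le Ce^{-\gamma R_n},
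\end{equation}
with $C,\gamma$ independent of $n$. This bound is trivial when $R_n=0$.

The indices with $R_n=n-2$ contribute a convergent series. For any other $n$, \eqref{2.2} fails at some $k$ with $|k-n|=R_n+1$. This site is joined to $\{n,\dots,n+q-1\}$ by at most $R_n+1$ steps of length $q$. Hence there is an $m$ with
\[
|m-n|\le R_n+1,\qquad v_m>\frac{\eta}{4(R_n+1)},
\]
and therefore
\[
e^{-\gamma(R_n+1)}\le\sum_{m=1}^\infty e^{-\gamma|m-n|/2}\,e^{-\gamma\eta/(8v_m)} .
\]
The right side is summable in $n$ by \eqref{1.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Since $u_1=1$, we have $r_n\le u_n^2$. By Lemma~\ref{L2.2}, for $\mu$-a.e.\ $x$ and every rational $\eta>0$, $r_n(x)$ tends to $0$ along the indices with $d_n(x)\ge\eta$. For such an $x$, any subsequence with $r_{n_j}(x)\ge c>0$ would have $d_{n_j}(x)\to0$. Lemma~\ref{L2.1} rules this out, so \eqref{1.2} holds.
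\end{proof}

Corollary~\ref{C1.3} follows, since each of its hypotheses implies \eqref{1.3}.

\section{Resonant splitting of eigenvalues}\label{S3}

For a compact interval $I$, $N\in\mathbb N$ and $c>0$, define the compact set
\[
F(J)=F(J;I,N,c)=\{x\in I\mid r_n(x)\le c\text{ for all }n>N\}.
\]
Our constructions will make these sets small.

\begin{lemma}\label{L3.1}
Let $J_k\to J$ entrywise, with \eqref{1.1} holding uniformly, and let $\mu_k$ be the spectral measure of $J_k$. Every limit point of a sequence $x_k\in F(J_k)$ lies in $F(J)$. For every open set $U$,
\[
\limsup_{k\to\infty}\mu_k(F(J_k)\setminus U)\le\mu(F(J)\setminus U).
\]
\end{lemma}

\begin{proof}
The first claim holds because $r_n(x)$ is a continuous function of $x$ and of finitely many coefficients. It implies that $F(J_k)\setminus U$ eventually lies in any given closed neighborhood of $F(J)\setminus U$. The second claim follows, since $\mu_k\to\mu$ weakly.
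\end{proof}

In particular, each of the properties $F(J)=\emptyset$ and $\mu(F(J))<\epsilon$ survives all uniformly bounded changes of the coefficients at sufficiently distant sites.

Now let $P$ be a two-sided periodic Jacobi matrix, and let $J$ agree with $P$ at all large sites. Let $P_*$ be a two-sided Jacobi matrix which agrees with $P$ at all but finitely many sites. Fix a site $s$, and let $\Pi$ be the orthogonal projection onto $\delta_s$.

Below, $D$ runs through large multiples of the period of $P$. We denote by $J_{D,\tau}$ the sum of $J$ and the translate by $D$ of $P_*-P+\tau\Pi$. All of these matrices have essential spectrum $\sigma(P)$ and simple eigenvalues. Eigenvectors are taken to be real.

\begin{lemma}\label{L3.2}
Let $D\to\infty$ and $\tau_D\to\tau$. Let $f_D$ be unit eigenvectors of $J_{D,\tau_D}$ whose eigenvalues $x_D$ converge to some $x\notin\sigma(P)$. Then, along a subsequence,
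\[
\|f_D-\varphi-\xi(\cdot-D)\|\to0,
\]
where $\varphi\in\ker(J-x)$, $\xi\in\ker(P_*+\tau\Pi-x)$ and $\|\varphi\|^2+\|\xi\|^2=1$.
\end{lemma}

\begin{proof}
Extend $f_D$ by zero to $\mathbb Z$. Then $(P-x_D)f_D=g_D+h_D(\cdot-D)$, where $g_D$ and $h_D$ are bounded and supported in a fixed finite set. Along a subsequence, $g_D\to g$ and $h_D\to h$. Since $P$ commutes with translation by $D$, the convergence holds with
\[
\varphi=(P-x)^{-1}g,\qquad \xi=(P-x)^{-1}h .
\]
These are the pointwise limits of $f_D$ and $f_D(\cdot+D)$, so they solve the stated equations. The identity for the norms follows from $\langle\varphi,\xi(\cdot-D)\rangle\to0$.
\end{proof}

In the same way, orthogonal eigenvectors give pairs $(\varphi,\xi)$ which are orthogonal in $\ell^2(\mathbb N)\oplus\ell^2(\mathbb Z)$. So at most
\[
\dim\ker(J-x)+\dim\ker(P_*+\tau\Pi-x)
\]
eigenvalues can converge to $x$.

\begin{lemma}\label{L3.3}
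Let $E\notin\sigma(P)$ be an eigenvalue of both $J$ and $P_*$, with unit eigenvectors $\psi$ and $\chi$, and assume that $\chi_s\ne0$. Let $0<\theta<1$. Then there are $\tau_D\to0$ such that, for large $D$, the matrix $J_D=J_{D,\tau_D}$ has exactly two eigenvalues in a fixed neighborhood of $E$. Both tend to $E$, and their unit eigenvectors obey
\begin{align*}
f_D&=\pm\sqrt{\theta}\,\psi\pm\sqrt{1-\theta}\,\chi(\cdot-D)+o(1),\\
g_D&=\pm\sqrt{1-\theta}\,\psi\pm\sqrt{\theta}\,\chi(\cdot-D)+o(1)
\end{align*}
in norm, for some choice of the signs.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $E$ is the only point of $\sigma(J)\cup\sigma(P_*)$ in $[E-2\eta,E+2\eta]$. For $|\tau|<\eta/2$, the matrix $P_*+\tau\Pi$ has exactly one eigenvalue $e(\tau)$ in $[E-\eta,E+\eta]$. It obeys $|e(\tau)-E|\le|\tau|$ and $e'(0)=\chi_s^2>0$. Fix $\tau_0\in(0,\eta/2)$ so small that $e(\tau)-E$ has the sign of $\tau$ for $|\tau|\le\tau_0$.

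The vector $\psi$ and the translated eigenvector of $P_*+\tau\Pi$ are almost orthonormal approximate eigenvectors of $J_{D,\tau}$, uniformly in $|\tau|\le\tau_0$. So for large $D$, $J_{D,\tau}$ has at least two eigenvalues in $(E-\eta,E+\eta)$. By Lemma~\ref{L3.2}, it has at most two in $[E-\eta,E+\eta]$. These eigenvalues are simple, so they never cross. Thus the squared overlap of $\psi$ with the unit eigenvector for the upper one is a continuous function $\omega_D(\tau)$.

For fixed $\tau\neq0$, the two eigenvalues tend to $E$ and $e(\tau)$. Lemma~\ref{L3.2} therefore gives $\omega_D(-\tau_0)\to1$ and $\omega_D(\tau_0)\to0$. For large $D$ we can choose $\tau_D$ with $\omega_D(\tau_D)=\theta$.

If $\tau_D\to\tau\ne0$ along a subsequence, then $e(\tau)\neq E$, and by Lemma~\ref{L3.2} the only possible limit points of $\omega_D(\tau_D)$ are $0$ and $1$. Hence $\tau_D\to0$. The remaining claims follow from Lemma~\ref{L3.2} and the orthogonality of the two eigenvectors.
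\end{proof}

\section{Proof of Theorem~\ref{T1.4}}\label{S4}

By \eqref{1.4}, there are $c_0>0$ and an unbounded set $\mathcal R\subset[2,\infty)$ such that
\begin{equation}\label{4.1}
\Phi(2q/R)\le e^{-c_0R},\qquad R\in\mathcal R .
\end{equation}
Throughout this section,
\[
\kappa=\min(c_0/10,\,1/2),\qquad c=\kappa/3 .
\]
Let $\mathcal C$ be the set of $J$ with $a_n\equiv1$ and $|b_n|\le3$ such that $b_n$ is eventually equal to $3$ or eventually equal to $-3$. We call
\[
\Gamma(J)=\sum_n\Phi(v_n)
\]
the cost of $J$. Let $P$ be the two-sided matrix with $a_n\equiv1$, $b_n\equiv-3$, so that $\sigma(P)=[-5,-1]$. We begin by constructing wells with small slope.

\begin{lemma}\label{L4.1}
Let $I=[0,E_0]$ with $0<E_0<5$. For all sufficiently large $R$ and all $E\in I$, there is an $h<3$ with the following property. The two-sided matrix $P_*$ with
\[
a_k\equiv1,\qquad b_k=\max(h-|k|/R,\,-3)
\]
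has $\max\sigma(P_*)=E$, and its positive unit eigenvector $\chi$ obeys, for some $m$,
\begin{equation}\label{4.2}
\chi_m^2\ge e^{-5\kappa R},\qquad \chi_m^2\ge\kappa\sum_{k\le m}\chi_k^2 .
\end{equation}
\end{lemma}

\begin{proof}
The number $\max\sigma(P_*)$ is continuous in $h\ge-3$, equals $-1$ for $h=-3$, and is at most $h+2$. Testing with the indicator function of $\{|k|\le\sqrt R\}$ shows that it is at least $h+2-O(R^{-1/2})$. So for large $R$, it equals $E$ for some $h<3$ with
\[
E-2\le h\le E-2+\kappa .
\]
Since $E$ lies above the essential spectrum, it is an eigenvalue. Its eigenvector $\chi$ can be taken strictly positive, and it is even.

Let $m$ be the largest negative integer with $b_m\le E-2-\kappa$. Then $|m|\le2\kappa R+1$. For $k\le m$,
\[
\chi_{k+1}+\chi_{k-1}\ge(2+\kappa)\chi_k .
\]
In this region $\chi$ is convex and tends to $0$ at $-\infty$, so it is increasing. It follows that $\chi_{k+1}\ge(1+\kappa)\chi_k$ for $k\le m$. Since $1-(1+\kappa)^{-2}\ge\kappa$, this gives the second inequality in \eqref{4.2}.

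For $m\le k\le0$ we have $b_k\ge E-3$, so $\chi_{k+1}\le3\chi_k$. As $\chi$ is even,
\[
1=\|\chi\|^2\le\bigl(2|m|\,9^{|m|}+2/\kappa\bigr)\chi_m^2 .
\]
Since $2\log9<5$, the first inequality in \eqref{4.2} follows for large $R$.
\end{proof}

\begin{prop}\label{P4.2}
Let $I$ be $[0,E_0]$ or $[-E_0,0]$, with $0<E_0<5$. Let $J\in\mathcal C$, $N,N_1\in\mathbb N$ and $\epsilon>0$. Then there is a $J'\in\mathcal C$ which agrees with $J$ at the sites $n\le N_1$ and obeys
\[
\Gamma(J')<\Gamma(J)+\epsilon,\qquad \mu'(F(J';I,N,c))<\epsilon,
\]
where $\mu'$ is its spectral measure.
\end{prop}

\begin{proof}
By the symmetry $(b,x)\mapsto(-b,-x)$, we may take $I=[0,E_0]$. If $b_n$ is eventually $3$, we first lower it to $-3$ with slope $1/R$, beyond the site $N_1$. This costs $O(Re^{-c_0R})$, which is arbitrarily small for large $R\in\mathcal R$. So we may assume that $J$ eventually agrees with $P$.

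If $x\in I$ is not an eigenvalue of $J$, then $u_{n+1}(x)/u_n(x)$ tends to the larger root $\Lambda$ of $\Lambda+\Lambda^{-1}=x+3$. Hence $r_n(x)\to1-\Lambda^{-2}>c$. So $F(J)$ is a finite set of eigenvalues.

\emph{Inserting one well.} Let $A\subset I$ be any nonempty finite set of eigenvalues of $J$, and let $E=\min A$. Take a large $R\in\mathcal R$ and the corresponding $P_*$ from Lemma~\ref{L4.1}. Apply Lemma~\ref{L3.3} with $s=0$ and
\[
\theta=e^{-5\kappa R}\le\tfrac12 .
\]
For large $D$, the matrix $J_D$ lies in $\mathcal C$ and agrees with $J$ up to $N_1$. The well creates $O(R)$ nonzero values of $v_n$, each at most $2q/R$. By \eqref{4.1},
\begin{equation}\label{4.3}
\Gamma(J_D)\le\Gamma(J)+CRe^{-c_0R},
\end{equation}
where $C$ depends only on $q$.

Let $x_D$ and $y_D$ be the eigenvalues corresponding to $f_D$ and $g_D$. By Lemma~\ref{L3.3} and \eqref{4.2},
\[
\lim_{D\to\infty} r_{D+m}(x_D)=\frac{(1-\theta)\chi_m^2}{\theta+(1-\theta)\sum_{k\le m}\chi_k^2}\ge\frac1{2+1/\kappa}>c ,
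\]
where $r_n$ is computed for $J_D$. So $x_D\notin F(J_D)$ for large $D$. The mass of an eigenvalue is the square of the first entry of its unit eigenvector. Writing $\mu_D$ for the spectral measure of $J_D$, we therefore have, for large $D$,
\begin{equation}\label{4.4}
\mu_D(\{y_D\})\le(1-\theta/2)\,\mu(\{E\}).
\end{equation}

Let $U$ be a union of sufficiently small open intervals around the points of $A$, and put
\[
A_D=(\sigma(J_D)\cap U\cap I)\setminus\{x_D\}.
\]
Since $P_*$ has no spectrum above $E$, Lemma~\ref{L3.2} shows that $J_D$ has at most one eigenvalue near each point of $A\setminus\{E\}$. Thus $\#A_D\le\#A$. Moreover, either $y_D=\min A_D$, or $y_D\notin I$ and $\#A_D<\#A$. Finally, by Lemma~\ref{L3.1},
\begin{equation}\label{4.5}
\mu_D(F(J_D)\setminus A_D)\le\mu_D(F(J_D)\setminus U)\le\mu(F(J)\setminus A)+o(1).
\end{equation}

\emph{Removing one point of $A$.} Let $\epsilon'\in(0,1)$. We repeat the preceding step with the same $R$, each time replacing $(J,A)$ by $(J_D,A_D)$, and stop early if $\#A$ decreases. By \eqref{4.4}, after $\lceil2\theta^{-1}\log(1/\epsilon')\rceil$ steps the smallest point of $A$ has mass at most $\epsilon'$. We then delete it from $A$.

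By taking each $D$ large, we make the sum of the errors in \eqref{4.5} less than $\epsilon'$. By \eqref{4.3}, the total cost is
\[
O\bigl(R\,e^{(5\kappa-c_0)R}\,(1+\log(1/\epsilon'))\bigr).
\]
Since $5\kappa<c_0$, this is less than $\epsilon'$ if $R\in\mathcal R$ was chosen large enough. We have thus decreased $\#A$, while increasing $\Gamma$ by less than $\epsilon'$ and $\mu(F\setminus A)$ by less than $2\epsilon'$.

To finish, start from $A=F(J)$ and let $M=\#A$. After at most $M$ such rounds, $A$ is empty. The cost has then increased by at most $M\epsilon'$, and $\mu(F)\le2M\epsilon'$. Taking $\epsilon'$ small proves the proposition.
\end{proof}

We can now complete the proof of Theorem~\ref{T1.4}. Let $(I_k,N_k)$ be a sequence in which every pair $(\pm[0,5-1/j],N)$, with $j,N\in\mathbb N$, occurs infinitely often. Starting from $b_n\equiv-3$, Proposition~\ref{P4.2} produces $J_k\in\mathcal C$ with
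\[
\Gamma(J_k)<\Gamma(J_{k-1})+2^{-k},\qquad \mu_k(F(J_k;I_k,N_k,c))<2^{-k}.
\]
By Lemma~\ref{L3.1}, there are $N_k'\uparrow\infty$ such that the second inequality persists under all changes of $b_n\in[-3,3]$ at sites $n>N_k'$. We make all later changes beyond $N_k'$.

The entrywise limit $J$ then has $\Gamma(J)\le1$, and $\mu(F(J;I,N,c))=0$ for every pair $(I,N)$ in the list. So $\limsup_n r_n(x)\ge c$ for $\mu$-a.e.\ $x\in(-5,5)$. Finally, $|\langle f,Jf\rangle|<5\|f\|^2$ for every $f\ne0$, so $\mu((-5,5))=1$. This proves the theorem.

\section{Proofs of Theorems~\ref{T1.5} and~\ref{T1.6}}\label{S5}

Without the constraint of slow variation we can use wells of bounded length. An equal splitting then removes both new eigenvalues from $F$, so $F$ can be made empty.

In this section all coefficients obey $a_n\le1$ and $|b_n|\le B$ for a fixed $B$. Given a periodic matrix $P$, an integer $\ell\ge2$ and a number $a\in(0,1]$, let $P_\beta$ be obtained from $P$ by putting the coefficients $(a,\beta)$ at the sites $1,\dots,\ell$. The parameter $\beta$ ranges over a compact interval $\mathcal B$ of positive length.

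\begin{lemma}\label{L5.1}
Let $I_0$ be a compact interval such that $|E-\beta|<2a$ for all $E\in I_0$, $\beta\in\mathcal B$. There is an $\ell$, depending only on $I_0,\mathcal B,a$, with the following property. For every periodic $P$ and every $E\in I_0\setminus\sigma(P)$, the number $E$ is an eigenvalue of $P_\beta$ for some $\beta\in\mathcal B$.
\end{lemma}

\begin{proof}
The solutions for $P$ which decay at $-\infty$ and $+\infty$ determine two lines in $\mathbb R^2$, independent of $\beta$. The number $E$ is an eigenvalue of $P_\beta$ exactly when $A(a,\beta;E)^\ell$ maps the first line to the second.

Write $E-\beta=2a\cos k$ with $k\in(0,\pi)$. The matrix $A(a,\beta;E)$ is conjugate to the rotation by $k$, through a matrix which depends continuously on $(E,\beta)$. So the lifted angle of the image of any fixed line is $\pm\ell k+O(1)$, uniformly. As $\beta$ runs over $\mathcal B$, the variation of $k$ is bounded below uniformly in $E\in I_0$. Hence for large $\ell$ the image takes every direction.
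\end{proof}

\begin{prop}\label{P5.2}
Let $I_0,\mathcal B,a,\ell$ be as in Lemma~\ref{L5.1}. Let $P$ be periodic, let $I\subset I_0\setminus\sigma(P)$ be a compact interval, and assume that
\begin{equation}\label{5.1}
\|(P-x)^{-1}\delta_k\|\le C,\qquad x\in I,\quad 1\le k\le\ell+1 .
\end{equation}
There is a $c>0$, depending only on $C,\ell,B$, with the following property. If $J$ eventually agrees with $P$ and $N\in\mathbb N$, then we can achieve $F(J;I,N,c)=\emptyset$ by adding to $J$ finitely many translates of matrices $P_\beta-P+\tau\Pi$. Here $\beta\in\mathcal B$ and $\Pi$ projects onto $\delta_1$ or $\delta_2$. At each step, $\tau$ can be taken arbitrarily small and the translation arbitrarily large.
\end{prop}

\begin{proof}
Let $\chi$ be a unit eigenvector of $P_\beta$ with eigenvalue $x\in I$. Then
\[
\chi=-(P-x)^{-1}(P_\beta-P)\chi,
\]
and $P_\beta-P$ involves only the sites $1,\dots,\ell+1$. By \eqref{5.1},
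\begin{equation}\label{5.2}
\max_k\chi_k^2\ge c_1,
\end{equation}
where $c_1>0$ depends only on $C,\ell,B$.

Next, let $x\in I$, and let $f\neq0$ be the Floquet solution for $P$ which decays at $-\infty$. Applying $P-x$ to the restriction of $f$ to $\{k\le1\}$ gives a vector supported on $\{1,2\}$, with entries of modulus at most $|f_2|$ and $|f_1|$. By \eqref{5.1},
\[
\sum_{k\le1}f_k^2\le4C^2\max(f_1^2,f_2^2).
\]
Hence $f_i^2\ge c_2\sum_{k\le i}f_k^2$ for some $i\in\{1,2\}$, where $c_2=(1+4C^2)^{-1}$. If $x$ is not an eigenvalue of $J$, then at large sites $u(x)$ is a nonzero multiple of $f$ plus a decaying solution. Therefore $\limsup_nr_n(x)\ge c_2$.

Put $c=\min(c_1/3,c_2/2)$. For any matrix which eventually agrees with $P$, the set $F$ is then a finite set of eigenvalues. It suffices to show that one insertion can decrease its cardinality.

Let $E\in F(J)$. Choose $P_*=P_\beta$ with eigenvalue $E$, and choose $s\in\{1,2\}$ at which its eigenvector does not vanish. Apply Lemma~\ref{L3.3} with $\theta=\frac12$.

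Suppose that $x_D\in F(J_D)$ and $x_D\to x$ along a sequence $D\to\infty$. By Lemma~\ref{L3.1}, $x\in F(J)$. Let $(\varphi,\xi)$ be a limit of the unit eigenvectors, as in Lemma~\ref{L3.2}. At an eigenvalue, $r_n$ is at least the square of the $n$-th entry of the unit eigenvector. So \eqref{5.2} gives $c_1\|\xi\|^2\le c$, that is,
\[
\|\xi\|^2\le\tfrac13,\qquad\|\varphi\|^2\ge\tfrac23 .
\]
This excludes $x=E$, since both eigenvectors near $E$ have $\|\xi\|^2=\frac12$. It also excludes two distinct points of $F(J_D)$ with the same limit $x$. Indeed, $\ker(J-x)$ is one-dimensional, so the two pairs $(\varphi,\xi)$ would have an inner product of modulus at least $\frac23-\frac13$, whereas they must be orthogonal. Hence $\#F(J_D)<\#F(J)$ for all large $D$.
\end{proof}

To apply this at all energies, we move gaps across the spectrum as in \cite{LL}.

\begin{lemma}\label{L5.3}
For every $\lambda>0$ and $x_0\in\mathbb R$, there is a periodic matrix $P_0$ with $a_n\equiv1$ and $|b_n|\le\lambda$ such that $x_0\notin\sigma(P_0)$.
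\end{lemma}

\begin{proof}
If $|x_0|>2$, take $b_n\equiv0$. Otherwise, choose $q$ so large that $x_0$ is within $\lambda/4$ of a point $z_j=2\cos(\pi j/q)$ with $1\le j\le q-1$. Consider the potential which equals $\lambda/4$ at multiples of $q$ and $0$ elsewhere. All of its $q-1$ gaps are open \cite[Section 5]{LL}. Its band edges are within $\lambda/4$ of those of the free matrix, whose closed gaps are the $z_j$. So some point $y$ in a gap has $|x_0-y|\le\lambda/2$. Add the constant $x_0-y$ to the potential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.6}]
Let $|x_0|<2+\lambda$. Take $P=P_0$ from Lemma~\ref{L5.3}, $a=1$, and $\mathcal B\subset(-\lambda,\lambda)$ such that $|x_0-\beta|<2$ on $\mathcal B$. Proposition~\ref{P5.2} applies to a sufficiently small compact interval $I=I_0$ centered at $x_0$, and gives a constant $c_I$.

Any finite sequence of coefficients can be continued by those of $P$. So for each $N$, the set of $b$ with $F(J;I,N,c_I)=\emptyset$ is dense. It is open by Lemma~\ref{L3.1}.

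The same is true for $I=\{2+\lambda\}$ and $I=\{-2-\lambda\}$, with a suitable $c_I$. Indeed, these two points are never eigenvalues, so after continuing with $b_n=0$, $r_n$ tends to a positive limit which depends only on $\lambda$.

Countably many of these sets $I$ cover $[-2-\lambda,2+\lambda]$, which contains $\supp\mu$. Intersecting the corresponding open dense sets, over these $I$ and all $N$, proves the theorem.
\end{proof}

For Theorem~\ref{T1.5}, we only use coefficients from the set
\[
\mathcal A=\{(a,b)\mid 1-\epsilon\le a\le1,\ |b|\le1-a\}.
\]
This guarantees (i), as well as
\begin{equation}\label{5.3}
|b_n|+a_n+a_{n-1}\le2,
\end{equation}
so that $\|J\|\le2$. A site is called free if its coefficients are $(1,0)$.

Let $x_0\in(-2,2)$. Apply Lemma~\ref{L5.3} at $x_0/(1-\epsilon)$ with $\lambda=\epsilon$, and multiply the result by $1-\epsilon$. This gives a periodic $P_0$ with coefficients in $\mathcal A$ and $x_0\notin\sigma(P_0)$.

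Choose $a\in(1-\epsilon,1)$ with $|x_0|<2a$. Then choose a small interval $\mathcal B\subset(a-1,1-a)$ around $0$ and a small compact interval $I_0\subset(-2,2)\setminus\sigma(P_0)$ around $x_0$, so that Lemma~\ref{L5.1} applies. Let $\ell$ be given by that lemma, and put
\[
C=2/\dist(I_0,\sigma(P_0)).
\]
The next lemma dilutes $P_0$ by free sites without changing $C$.

\begin{lemma}\label{L5.4}
For every $y\in I_0$ and $\rho>0$, there is a periodic $P$ with coefficients in $\mathcal A$ such that at most a fraction $\rho$ of the sites in a period are not free, $y\notin\sigma(P)$, and \eqref{5.1} holds for $x$ in a neighborhood of $y$.
\end{lemma}

\begin{proof}
Let $q_0$ be the period of $P_0$, and let $L$ be large. One period of $P$ will consist of the coefficients of $P_0$ at the sites $-Lq_0<n\le Lq_0$, followed by $M$ free sites, where $M\in\{L^2,L^2+1\}$. The fraction of sites which are not free tends to $0$ as $L\to\infty$.

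For $x$ near $y$, the transfer matrix of $P_0$ over a period has an eigenvalue $\Lambda(x)$ with $|\Lambda(x)|>1$. Let $S(x)$ be its rank one spectral projection. The powers of $A(1,0;x)$ are uniformly bounded near $y$. So the trace of the transfer matrix of $P$ over a period is
\[
\Lambda(x)^{2L}\Bigl(\tr\bigl(A(1,0;x)^MS(x)\bigr)+O(|\Lambda(x)|^{-4L})\Bigr).
\]

As a function of $M$, the quantity $\tr(A(1,0;y)^MS(y))$ solves the free recursion at $y\in(-2,2)$ and equals $1$ at $M=0$. So for one of the two choices of $M$, its modulus is bounded below independently of $L$. The derivative of $\tr(A(1,0;x)^MS(x))$ in $x$ is $O(M)$. It follows that for large $L$, the distance from $y$ to $\sigma(P)$ is at least a constant times $L^{-2}$.

Now use the resolvent identity,
\[
(P-y)^{-1}\delta_k=(P_0-y)^{-1}\delta_k-(P-y)^{-1}(P-P_0)(P_0-y)^{-1}\delta_k .
\]
The first term on the right has norm at most $C/2$. For $1\le k\le\ell+1$, the second is $O(L^2e^{-\gamma L})$ by \eqref{2.1}. So for large $L$, \eqref{5.1} holds strictly at $y$, and therefore also near $y$.
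\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}]
Cover $(-2,2)$ by a sequence of intervals $I_0$ as above. For each of them, Proposition~\ref{P5.2} gives a constant $c(I_0)$ which is valid for all the matrices $P$ of Lemma~\ref{L5.4}.

We construct the coefficients in stages $k=1,2,\dots$. At stage $k$, cover each of the first $k$ intervals $I_0$ by finitely many compact subintervals $I$ on which Lemma~\ref{L5.4} gives \eqref{5.1}, with $\rho=1/k$. We treat these intervals $I$ one after another.

Suppose that the coefficients have been fixed up to the site $N$, and that the matrix $P$ for the next interval $I$ has period $d$. Append free sites up to $N_1=k(N+d)$, and use the coefficients of $P$ after that. Apply Proposition~\ref{P5.2}, placing the $j$-th well beyond the site $\max(N_1,jk\ell)$ and taking each $\tau$ so small that the coefficients remain in $\mathcal A$. This gives
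\[
F(J;I,N,c(I_0))=\emptyset .
\]
By Lemma~\ref{L3.1}, there is an $N'>N_1$ such that this remains true whatever coefficients from $\mathcal A$ are used beyond $N'$. We fix the coefficients up to $N'$.

For $N_1\le n\le N'$, the number of sites in $[1,n]$ which are not free is at most
\[
N+(n/k+d)+n/k\le3n/k .
\]
For $N\le n\le N_1$, their proportion is nonincreasing in $n$.

At the end of stage $k$, with the coefficients fixed up to $N$, choose $n$ with $N+\sqrt n\le n/k$. Append free sites up to $n$, and then $\lfloor\sqrt n\rfloor$ sites with coefficients $(1-\epsilon,0)$. We call the latter an end block.

The resulting matrix obeys (i) and (ii). It has $\|J\|\le2$ and arbitrarily long stretches of free sites, which gives (iii). Every $x\in(-2,2)$ lies in some $I_0$, and the construction gives $\limsup_nr_n(x)\ge c(I_0)$.

It remains to treat $x=\pm2$. For $x=2$, with the convention $a_0=1$,
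\[
a_n(u_{n+1}-u_n)=a_{n-1}(u_n-u_{n-1})+(2-b_n-a_n-a_{n-1})u_n .
\]
By \eqref{5.3} and induction, $u_n$ is positive and increasing, and $u_{n+1}\ge(1+\epsilon)u_n$ at the sites of an end block. If that block starts after the site $n$ and ends at the site $n'$, then
\[
\frac1{r_{n'}(2)}\le\frac1{1-(1+\epsilon)^{-2}}+n\,(1+\epsilon)^{-2(\lfloor\sqrt n\rfloor-1)} .
\]
The right side stays bounded as $n\to\infty$, so \eqref{1.2} fails at $2$. The same argument, applied to $(-1)^{n-1}u_n$ and $-b_n$, shows that it fails at $-2$. This proves (iv).
\end{proof}

\end{document}
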